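\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{Int}}

\title{Continuum-wise hyperbolic homeomorphisms on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every cw$_F$-hyperbolic surface homeomorphism is known to be conjugate to an Anosov automorphism of the torus or to a two-to-one quotient of an affine one. We prove that this rigidity fails in dimension three. The sphere $\Sph^3$ carries a continuum of pairwise non-conjugate cw$_N$-hyperbolic homeomorphisms, all mixing and volume preserving. Their entropy is the logarithm of an integer, so none of them is a finite-to-one factor of an Anosov automorphism. They are obtained as finite-to-one quotients of a one-dimensional solenoid. Products give non-algebraic examples in every dimension $n\geq5$.
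\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hiraide and Lewowicz \cite{Hi,Le} showed that a purely topological hypothesis, expansiveness, forces a surface homeomorphism to be pseudo-Anosov. Kato's continuum-wise expansiveness \cite{Ka} is too flexible for such a conclusion. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} posed the problem of classifying the cw-expansive homeomorphisms with the shadowing property, and singled out the \emph{cw-hyperbolic} ones, in which the local stable and unstable continua of nearby points always meet. The system is cw$_F$-hyperbolic if these intersections are finite, and cw$_N$-hyperbolic if they have at most $N$ points (see Definition \ref{def}). On a manifold, the case $N=1$ is expansiveness together with shadowing.

On surfaces the cw$_F$-hyperbolic systems are now classified. Arruda, Carvalho and Sarmiento \cite{ACS} proved that their local stable and unstable continua are arcs, and that they are cw$_2$-hyperbolic when they have finitely many spines. With Oprocha \cite{ACOS}, they recently showed that each of them is conjugate to an Anosov automorphism of $\T^2$, or to the quotient of a hyperbolic affine map of $\T^2$ by $x\mapsto-x$. In higher dimensions, the examples we are aware of in the literature are of the same nature: Anosov maps, finite quotients of them, and products \cite{ACCV}. One may therefore ask whether cw$_F$-hyperbolicity on a manifold always comes from an algebraic Anosov map, as is conjectured for uniform hyperbolicity.

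We show that the answer is negative already in dimension three. For an integer $d\geq2$ and $\T=\R/\Z$, consider the solenoid and its automorphism
$$\Sol=\{(y_0,y_1,\dots);\ y_j\in\T,\ dy_{j+1}=y_j\},\qquad \sigma(y_0,y_1,\dots)=(dy_0,y_0,y_1,\dots).$$

\begin{theorem}\label{main}
Let $d>216$ be an integer prime to $6$. There exist $N\in\mathbb N$ and a homeomorphism $f$ of $\Sph^3$ such that:
\begin{enumerate}
\item $f$ is cw$_N$-hyperbolic;
\item $f$ is a factor of $\sigma$ by a map that is at most $N$-to-one;
\item $f$ is topologically mixing, its periodic points are dense, its topological entropy is $\log d$, and the normalized volume is its unique measure of maximal entropy.
\end{enumerate}
\end{theorem}

Anosov diffeomorphisms fall into countably many conjugacy classes, and so do cw$_F$-hyperbolic surface homeomorphisms. In dimension three no countable list of models is enough.

\begin{theorem}\label{many}
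For each $d$ as above and a suitable $N$, there is a continuum of pairwise non-conjugate homeomorphisms satisfying Theorem \ref{main}.
\end{theorem}

\begin{corollary}\label{nonalg}
For $n=3$ and for every $n\geq5$, some closed $n$-manifold carries a mixing cw$_N$-hyperbolic homeomorphism no positive iterate of which is a finite-to-one factor, or a finite-to-one extension, of an affine Anosov map of a torus or infranilmanifold.
\end{corollary}

All these maps have the shadowing and L-shadowing properties, by \cite{ACCV}.

The construction takes place in a solid torus whose meridian discs will be stable. In Section 2 we tile each meridian disc by the images of $d$ others, so that the Smale solenoid attractor fills the whole solid torus. In Section 3 we divide by an involution, make the identifications on the boundary that are needed for invertibility, and prove that the result is $\Sph^3$. Two features of the tiling give cw$_N$-hyperbolicity. The points where the gluing pattern changes travel along a helix that crosses the stable discs. Hence the tiles around such a point stay connected in every nearby disc, and this gives the local product structure. Also, the helix follows the unstable direction wherever it meets the set of points that remain on the boundary. In Section 4 this yields a uniform estimate for small continua, which bounds the number of local intersections. The results above are proved in Section 5.

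Some of the ideas have two-dimensional ancestors. The quotient by an involution imitates the example on $\Sph^2$ recalled above. Homeomorphisms of $\Sph^2$ were obtained as quotients of natural extensions of interval maps by de Carvalho and Hall \cite{dCH} and by Boyland, de Carvalho and Hall \cite{BdCH}. By \cite{ACOS}, such a construction cannot give new cw$_F$-hyperbolic maps on a surface. The use of Brown's theorem \cite{Br} to turn a non-invertible map into a homeomorphism of a manifold goes back to Barge and Martin \cite{BM}.

We made no effort to optimize $d$ or $N$. The following questions are left open.

\begin{question}
Does Corollary \ref{nonalg} hold for $n=4$?
\end{question}

\begin{question}
Which closed three-manifolds other than $\T^3$ and $\Sph^3$ carry cw$_F$-hyperbolic homeomorphisms?
\end{question}

\begin{question}
Does $\Sph^3$ carry a cw$_2$-hyperbolic homeomorphism, or a cw$_F$-hyperbolic diffeomorphism?
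\end{question}

\section{A solenoid that fills the solid torus}

Let $f$ be a homeomorphism of a compact metric space. The set $W^s_c(x)$ consists of the points $x'$ with $\dist(f^jx,f^jx')\leq c$ for all $j\geq0$, and $W^u_c(x)$ is defined in the same way with $j\leq0$. Their components containing $x$ are denoted by $C^s_c(x)$ and $C^u_c(x)$.

\begin{definition}[\cite{Ka,ACCV,ACS}]\label{def}
The map $f$ is \emph{cw-expansive} if, for some $c>0$, all the sets $W^s_c(x)\cap W^u_c(x)$ are totally disconnected. It has the \emph{cw-local-product-structure} if for each $\eps>0$ we have $C^s_\eps(x)\cap C^u_\eps(x')\neq\emptyset$ as soon as $\dist(x,x')$ is small enough. A map with both properties is \emph{cw-hyperbolic}. It is \emph{cw$_F$-hyperbolic} (resp.\ \emph{cw$_N$-hyperbolic}) if moreover, for some $c>0$, each set $C^s_c(x)\cap C^u_c(x)$ is finite (resp.\ has at most $N$ points).
\end{definition}

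For $t$ in $\R$ or $\T$, let $\|t\|\in[0,\frac12]$ be the distance from $t$ to $\Z$, and put $e(t)=\exp(2\pi it)$. Let $D\subset\mathbb C$ be the closed unit disc and
$$H=D\times\T,\qquad D_y=D\times\{y\},\qquad \iota(z,y)=(\bar z,-y).$$
The second coordinate $y(h)$ of $h\in H$ is its \emph{height}. We identify $\partial H$ with $\T^2$ by writing $(a,y)$ for $(e(a),y)$, and call $a=a(h)$ the \emph{angle} of this point. Let $V_a=\{a\}\times\T\subset\partial H$.

We will collapse subsets of $H$ twice, by means of the next lemma. Its proof uses a theorem of Dyer and Hamstrom \cite{DH,HD}: \emph{a $0$-regular map from a compact metric space onto an interval, all of whose fibers are closed discs, is a trivial bundle.} Here a map is $0$-regular if it is open and each neighborhood $U$ of a point contains a neighborhood $U'$ of that point such that any two points of $U'$ in the same fiber are joined by a path in $U$ within that fiber.

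\begin{lemma}\label{collapse}
Let $\G$ be an $\iota$-invariant upper semicontinuous decomposition of $H$ into continua. Assume that each element lies in some $D_y$, does not separate the plane of $D_y$, and contains at most one point of $\partial H$. Then the elements of $\G$ are the fibers of a continuous surjection $\Lambda\colon H\to H$ that preserves heights, commutes with $\iota$, and is the identity on $\partial H$.
\end{lemma}

\begin{proof}
The height and $\iota$ descend to $H/\G$. Regard $D_y$ as a subset of a two-sphere. By Moore's theorem \cite{Mo}, collapsing the elements of $\G$ in $D_y$ gives a two-sphere again. The circle $\partial D_y$ embeds in it, and the exterior of $D_y$ becomes one of its complementary domains. Hence $D'_y=D_y/\G$ is a closed disc bounded by $\partial D_y$.

The height is an open map on $H/\G$, because it is open on $H$. Let $U\subset H$ be a saturated open neighborhood of $G\in\G$. There are a connected open subset $O$ of $D$, an open arc $J\subset\T$, and a saturated open set $U'$ with $G\subset U'\subset O\times J\subset U$. Two points of $U'$ of equal height are joined in $U$ at that height. So the height is $0$-regular, and there is a continuous family of homeomorphisms $k_y\colon D'_y\to D$, $y\in[0,\frac12]$. After composing $k_y$ with the cone on the inverse of its boundary values, we may assume that $k_y$ is the identity on the boundary.

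For $y\in\{0,\frac12\}$, the map $\iota$ is an orientation reversing involution of $D'_y$. By Ker\'ekj\'art\'o's theorem \cite{CK}, some homeomorphism $k'_y\colon D'_y\to D$ conjugates it to $z\mapsto\bar z$. The boundary values of $k'_y$ commute with $z\mapsto \bar z$. So the same coning makes $k'_y$ the identity on the boundary, and keeps it a conjugacy. By Alexander's trick we can modify the family $k_y$ so that it equals $k'_y$ at both ends. It then extends to all $y\in\T$ by $\iota$-symmetry, and this defines $\Lambda$.
\end{proof}

From now on $d>216$ is prime to $6$, and $\delta=6/d^2$. To define the helix, let
$$T=\left\{t\in\R;\ \|(3d-1)t+\tfrac12\|\leq\tfrac4d\ \text{ or }\ \|(3d+1)t+\tfrac12\|\leq\tfrac4d\right\}.$$
Then $T=-T=T+1$. Each of the two conditions defines intervals of length at most $3/d^2$, separated by gaps longer than $3/d^2$. So the components of $T$ have length at most $\delta$. If $t\in\frac1{54}\Z$, then $(3d\pm1)t\in\frac1{27}\Z$ and $\|(3d\pm1)t+\frac12\|\geq\frac1{54}>\frac4d$. Thus $T$ misses $\frac1{54}\Z$.

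Fix $L\geq1$ such that every component of $T$ meets $3^{-L}\Z$. Fix also a parameter $\lambda$ in an open interval around $\frac13$ that misses $T$ and has length less than $\delta$. Its value only matters in the proof of Theorem \ref{many}. Define a continuous function $A$ on $[0,\frac12]$ as follows:
\begin{itemize}
\item on each component of $T$, it is constant and equal to a point of $3^{-L}\Z$ in that component;
\item $A(\lambda)=\frac13$, and $A(t)=t$ for $t\in\frac1{54}\Z\setminus\{\frac13\}$;
\item it is affine on the remaining intervals.
\end{itemize}
Extend it by $A(-t)=-A(t)$ and $A(t+1)=A(t)+1$. Then $A$ is non-decreasing, its intervals of constancy are the components of $T$, and $|A(t)-t|\leq\delta$. We also regard $T$ and $A$ modulo $1$. Put
$$\gamma(t)=(A(t),dt+\tfrac12)\in\partial H,\qquad \Gamma=\gamma(\T),\qquad \Gamma_0=\gamma(\T\setminus\inte T),\qquad \Theta=3^{-L}\Z/\Z.$$
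The curve $\Gamma$ is the helix. Note that
\begin{equation}\label{vertical}
a(h)\in\Theta\setminus\{0\}\qquad\text{for every } h\in\Gamma\setminus\Gamma_0.
\end{equation}
For $y\in\T$ consider the non-degenerate arc
$$I(y)=\left[A(y-\tfrac1{2d}),\,A(y+\tfrac1{2d})\right]\subset\left[y-\tfrac1d,\,y+\tfrac1d\right].$$
For each $b\in\T$, the $d$ arcs $I(y)$ with $dy=b$ tile $\T$. Their end points are the angles of the points of $\Gamma$ at height $b$.

The next proposition tiles each disc $D_b$ by images of the discs $D_y$ with $dy=b$.

\begin{proposition}\label{tiling}
There is a continuous surjection $P\colon H\to H$ with the following properties, where $\Omega=P^{-1}(\partial H)$.
\begin{enumerate}
\item[(P1)] $P\iota=\iota P$, and $y(Ph)=d\,y(h)$.
\item[(P2)] $\Omega\subset\partial H$, and $\|a(h)\|=\|3a(Ph)\|$ for $h\in\Omega$. If $Ph=Ph'$ and $h\neq h'$, then $h,h'\in\partial H$ and $\|a(h)\|=\|a(h')\|$.
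\item[(P3)] $P(3a,y)=(a,dy)$ whenever $a\in I(y)$. The points of $\partial H\setminus\Gamma$ have no other preimages.
\item[(P4)] If $h\in\Omega$ and $\|a(h)\|\neq\frac29$, then $a(Ph)\in I(y(h))$. Also, $P$ is injective on $V_0\setminus\Omega$.
\item[(P5)] $\Omega\cap\Gamma_0=\emptyset$.
\item[(P6)] For $\alpha\in[0,\frac12]$, the set $P(V_\alpha\cup V_{-\alpha})$ is the union of the circles $V_a$ with $\|3a\|=\alpha$ and of an $\iota$-invariant circle $\Sigma_\alpha$ on which the height is a covering of $\T$. The set $\Sigma_\alpha\cap V_a$ equals $\Gamma\cap V_a$ if $\|3a\|=\alpha$, and is empty otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_y\subset D$ be the convex hull of the circular arc $e(I(y))$. Define a homeomorphism $E_y\colon\partial D\to\partial Q_y$ by sending $e(3a)$ to $e(a)$ for $a\in I(y)$, and the rest of $\partial D$ onto the chord of $Q_y$ at constant speed. Extend it by coning to $E_y\colon D\to Q_y$, with $0$ going to the centroid. The map $E(z,y)=(E_y(z),dy)$ is continuous and commutes with $\iota$.

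The disc $D_b$ is the union of the $d$ sets $Q_y$ with $dy=b$ and of an inscribed convex polygon $\Pi_b$, which has $0$ in its interior. The vertices of $\Pi_b$ are the points of $\Gamma$ at height $b$. They are the only points with two $E$-preimages. Define $\xi\colon\partial\Pi_b\to\T$ by $\xi(Eh)=a(h)$. At the vertex $\gamma(t)$ both preimages give the value $3A(t)$, so $\xi$ is well defined. Along the chord of $Q_y$, run clockwise around $\Pi_b$, it increases by $1-3|I(y)|>\frac59$. Hence $\xi$ is a covering with $r=d-3$ sheets.

We now collapse $\Pi_b$ onto a star with $2r$ legs. In the round disc $D$, mark the $2r$ points $e(u)$ with $\|ru\|=\frac29$. Decompose $D$ into their convex hull and, in each of the $2r$ remaining caps, the chords parallel to the base of the cap, the last of which is a single point. Transfer this decomposition to $\Pi_b$ by the cone from $0$ on a homeomorphism $k\colon\partial D\to\partial\Pi_b$ with $\xi(k(e(u)))=-ru$. The result does not depend on the choice of $k$, and locally $k$ can be chosen continuously in $b$. Adding the points outside the polygons, we get an $\iota$-invariant upper semicontinuous decomposition $\G$ of $H$. Each element in $\Pi_b$ meets $\partial\Pi_b$, and $\|\xi\|$ is constant on the intersection.

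We claim that no element contains two vertices. The marked points cut $\partial\Pi_b$ into closed arcs along which $\xi$ varies by $\frac49$ or $\frac59$. Each of these arcs therefore contains at most one vertex, which proves the claim for the chords. If the vertex $\gamma(t)$ is a marked point, then $\|3A(t)\|=\frac29$, so
\begin{equation}\label{marked}
t\in\{\pm\tfrac2{27},\pm\tfrac7{27},\pm\tfrac{11}{27}\}.
\end{equation}
These six vertices have distinct heights because $3\nmid d$, and the claim follows.

Let $\Lambda$ be given by Lemma \ref{collapse} and put $P=\Lambda E$. It is onto, since every element of $\G$ meets $E(H)$. Properties (P1)--(P3) are immediate from the construction.

Let $h\in\Omega$ and $w=Ph$. If $Eh=w$, then $a(w)\in I(y(h))$. Otherwise $w$ is a vertex, and $Eh$ is another point of $\partial \Pi_b$ in the same element. If $\|a(h)\|\neq\frac29$, these two points lie in an arc between consecutive marked points, and $w$ is the only vertex in that arc. So the side containing $Eh$ ends at $w$, and again $a(w)\in I(y(h))$. The points with $\xi=0$ are elements of $\G$ by themselves, which gives the second assertion of (P4).

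For (P5), suppose that $h=\gamma(t)\in\Omega$ and let $w=Ph$. If $a(w)\in I(y(h))$, then (P2) gives $\|A(t)\mp3(dt+\frac12)\|\leq\frac3d$ for one choice of sign. Thus
$$\|(3d\mp1)t+\tfrac12\|\leq\tfrac3d+\delta<\tfrac4d,$$
and $t\in\inte T$. In the remaining case $\|A(t)\|=\frac29$, so $t=\pm\frac29$, and $w=\gamma(t')$ with $t'$ as in \eqref{marked}. Comparing heights and using that $d$ is odd, we get $d^2t=dt'$ in $\T$. This is impossible, as the two sides have orders $9$ and $27$.

Finally, $\bigcup_b\partial\Pi_b$ is a torus that covers $\T^2$ through the map $(\xi,y)$. So $\xi$ is a fibration of this torus over $\T$. It has degree $\pm r$ on $\partial\Pi_b$ and degree $3$ on $\Gamma$. Since $r$ is prime to $3$, it is onto on fundamental groups, and each fiber $\xi^{-1}(\alpha)$ is a single circle. Put
$$\Sigma_\alpha=\Lambda(\xi^{-1}(\alpha))=\Lambda(\xi^{-1}(-\alpha)).$$
If $\alpha\neq\frac29$, then $\Lambda$ is injective on $\xi^{-1}(\alpha)$. If $\alpha=\frac29$, then $\Sigma_\alpha$ has exactly one point at each height. In both cases (P6) follows.
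\end{proof}

By (P1) and (P2), $P$ is finite-to-one. By (P3), each point of $\partial H\setminus\Gamma$ has the single preimage
$$g(a,b)=(3a,y),\qquad\text{where } dy=b \text{ and } a\in\inte I(y).$$
The map $g\colon\partial H\setminus\Gamma\to\Omega$ is continuous, and its image is open in $\partial H$. Backward orbits on the boundary eventually follow $g$:

\begin{lemma}\label{backward}
For each $h_0\in\partial H$ there is $j_0$ such that every sequence $(h_j)_{j\geq0}$ starting at $h_0$ with $Ph_{j+1}=h_j$ satisfies $h_j\in\partial H\setminus\Gamma$ for $j\geq j_0$. In particular, there are finitely many such sequences.
\end{lemma}

\begin{proof}
For $j\geq1$ we have $h_j\in\Omega$ and $a(h_j)=\pm3^ja(h_0)$. If $h_j\in\Gamma$, then $3^ja(h_0)\in\Theta\setminus\{0\}$, by (P5) and \eqref{vertical}. Since $3^L\Theta=\{0\}$, this happens for at most $L$ values of $j$.
\end{proof}

A second collapse makes the tiles shrink under iteration.

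\begin{proposition}\label{shrink}
The map $P$ of Proposition \ref{tiling} can be chosen so that, in addition,
\begin{enumerate}
\item[(P7)] $\max_y\diam P^j(D_y)\to0$ as $j\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_0$ satisfy (P1)--(P6). For $p=(y_j)\in\Sol$, consider the nested intersection
$$Z(p)=\bigcap_{j\geq0}P_0^j(D_{y_j}).$$
It is a continuum in $D_{y_0}$, formed by the points having a backward orbit with heights $(y_j)$. These continua cover $H$, and $P_0(Z(p))=Z(\sigma p)$. Call \emph{wall points} the points of the increasing union $\bigcup_jP_0^j(\partial H)$. By (P2), two distinct points with the same image under $P_0^j$ both lie in $\partial H$. Hence, for $p\neq p'$, the set $Z(p)\cap Z(p')$ consists of wall points. By Lemma \ref{backward}, a wall point belongs to $Z(p)$ for only finitely many $p$.

\emph{Each $Z(p)$ contains at most one wall point.} Let $(h_j)$ and $(h'_j)$ be backward orbits in $\partial H$ with heights $(y_j)$. For large $j$, Lemma \ref{backward} shows that $a(h_j)$ and $a(h'_j)$ both lie in $I(y_{j+1})$, so they differ by at most $2/d$. It also shows that their difference is tripled at each step. Thus $h_j=h'_j$ for large $j$, and $h_0=h'_0$. So $Z(p)\cap\partial H$ has at most one point for every $p$. The same then holds for $Z(p)\cap P_0^j(\partial H)=P_0^j(Z(\sigma^{-j}p)\cap\partial H)$.

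\emph{No $Z(p)$ separates its plane.} Let $\Delta_j\subset D_{y_j}$ be the convex hull of $Z(\sigma^{-j}p)$ and a small concentric disc. It is a closed topological disc that meets $\partial H$ in at most one point, so $P_0^j$ embeds it. A bounded complementary domain of $Z(p)$ would lie in $P_0^j(\Delta_j)\subset P_0^j(D_{y_j})$ for every $j$, and hence in $Z(p)$, which is absurd.

Declare $u\sim u'$ if $u\in Z(p)$ and $u'\in Z(p')$ for some $p,p'$ with $Z(p)\cap Z(p')\neq\emptyset$. This relation is closed by compactness, and $\iota$-invariant. By the above it is an equivalence relation. Each class is a single $Z(p)$ or a finite wedge of such sets at their common wall point. By Janiszewski's theorem the classes do not separate their planes. Lemma \ref{collapse} gives a map $\Lambda'$ collapsing them, and $P\Lambda'=\Lambda'P_0$ defines a continuous surjection $P$ satisfying (P1).

Suppose that $Ph=Ph'$, where $\{h\}=\Lambda'(Z(p))$ and $\{h'\}=\Lambda'(Z(p'))$. Then $Z(\sigma p)$ meets $Z(\sigma p')$, so $P_0u=P_0u'$ for some $u\in Z(p)$ and $u'\in Z(p')$. Either $u=u'$ and $h=h'$, or $h=u$ and $h'=u'$ lie in $\partial H$. On $\partial H$ we have $P=\Lambda'P_0$, and $\Lambda'$ is injective on $P_0(\partial H)\supset\partial H$. It follows that $P$ has the same set $\Omega$, the same values on $\Omega$, and the same identifications as $P_0$. So it satisfies (P2)--(P6).

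Finally, $\bigcap_jP^j(D_{y_j})=\Lambda'(Z(p))$ is a point for each $p$. The continuous functions $p\mapsto\diam P^j(D_{y_j})$ thus decrease to zero, and Dini's theorem gives (P7).
\end{proof}

We fix a map $P$ satisfying (P1)--(P7). The formula $\{\varphi(p)\}=\bigcap_jP^j(D_{y_j})$ defines a continuous surjection $\varphi\colon\Sol\to H$ with
$$\varphi\sigma=P\varphi,\qquad \varphi(-p)=\iota\varphi(p),\qquad y(\varphi(p))=y_0.$$

\section{The quotient space is the three-sphere}

In this section we make $P$ invertible. Let $q\colon H\to X$ be the quotient map that collapses each circle $V_a$ to a point and identifies each $h$ with $\iota h$. The map
$$(z,y)\mapsto\left(z,\sqrt{1-|z|^2}\,e(y)\right)\in\Sph^3\subset\mathbb C^2$$
collapses exactly the circles $V_a$. It turns $\iota$ into complex conjugation, which is a half-turn about a great circle. Therefore $X$ is homeomorphic to $\Sph^3$.

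\begin{lemma}\label{celllike}
There is a continuous surjection $F\colon X\to X$ with $FqP=q$. Each fiber of $F$ is a point or an arc.
\end{lemma}

\begin{proof}
Suppose that $qPh=qPh'$. Then either $Ph'\in\{Ph,P\iota h\}$, or $Ph,Ph'\in\partial H$ and $\|a(Ph)\|=\|a(Ph')\|$. In both cases (P2) gives $qh=qh'$. Since $qP$ is a quotient map, $F$ is well defined and continuous, and $F^{-1}(x)=qP(q^{-1}(x))$.

This set is a point if $x\notin q(\partial H)$. Otherwise $q^{-1}(x)=V_\alpha\cup V_{-\alpha}$ for some $\alpha$, and (P6) gives $F^{-1}(x)=q(\Sigma_\alpha)$. The involution $\iota$ reverses the orientation of the circle $\Sigma_\alpha$, so $\Sigma_\alpha/\iota$ is an arc. The sets $\Gamma\cap V_a=\gamma(A^{-1}(a))$ are connected. Hence, by (P6), the map $\Sigma_\alpha/\iota\to q(\Sigma_\alpha)$ has connected fibers, and its image is an arc or a point.
\end{proof}

Consider the inverse limit and its shift homeomorphism
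$$M=\{(x_0,x_1,\dots);\ x_j\in X,\ Fx_{j+1}=x_j\},\qquad f(x_0,x_1,\dots)=(x_1,x_2,\dots),$$
and fix a metric on $M$.

\begin{proposition}\label{sphere}
$M$ is homeomorphic to $\Sph^3$.
\end{proposition}

\begin{proof}
A continuous surjection of $\Sph^3$ onto itself with cell-like fibers, such as points and arcs, is a uniform limit of homeomorphisms \cite{Ar,Si}. So $F$ is such a limit. By Brown's theorem \cite{Br}, the inverse limit of a compact metric space under a uniform limit of homeomorphisms is homeomorphic to that space.
\end{proof}

Define $\pi\colon H\to M$ by $\pi(h)=(qP^jh)_{j\geq0}$. It is onto, because for $(x_j)\in M$ the sets $(qP^j)^{-1}(x_j)$ are compact, non-empty and nested. With $\psi=\pi\varphi\colon\Sol\to M$, we have
$$\pi\iota=\pi,\qquad \pi P=f\pi,\qquad \psi\sigma=f\psi.$$
Let $\W=\pi(\partial H)$. Looking at the coordinate $x_0$, we see that $\pi^{-1}(\W)=\partial H$, that the fibers of $\pi$ over $M\setminus\W$ are orbits of $\iota$, and that
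$$\alpha(\pi h)=\|a(h)\|$$
defines a continuous function $\alpha\colon\W\to[0,\frac12]$. We regard $[0,\frac12]$ as an arc in $\T$. By (P2),
\begin{equation}\label{triple}
f^{-1}(\W)\subset\W\qquad\text{and}\qquad\alpha(f^{-1}x)=\|3\alpha(x)\|\quad\text{for } x\in\W.
\end{equation}
Finally, (P7) and uniform continuity give
\begin{equation}\label{equi}
\sup_{j\geq0}\dist(f^j\pi h,f^j\pi h')\to0\qquad\text{as }\dist(h,h')\to0\text{ with }y(h)=y(h').
\end{equation}

\section{Heights of small continua}

The discs $\pi(D_y)$ are stable, but they are glued to one another along $\W$ in a complicated way. The aim of this section is to show that a local stable continuum meets only a bounded number of them. We prove a finite-time version of this fact, which will also control the unstable continua.

For $K\subset M$ and $n\geq0$, let $\nu(K,n)$ be the least number of closed arcs of length $d^{-n}$ needed to cover the set of heights $y(\pi^{-1}K)$. Then
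\begin{equation}\label{submult}
\nu(K,n)\leq d^n\qquad\text{and}\qquad\nu(K,n+n')\leq3\,\nu(K,n)\,\nu(f^nK,n').
\end{equation}
Indeed, the preimage under $y\mapsto d^ny$ of an arc of length $d^{-n'}$ consists of $d^n$ equally spaced arcs of length $d^{-n-n'}$, and an arc of length $d^{-n}$ meets at most three of them.

We estimate heights in three situations. The first concerns continua in $\W$ that avoid the angles in $\Theta$, and it relies on (P5). By that property, the compact set $Y=\pi(P(\Gamma_0))$ is disjoint from $\W$.

\begin{lemma}\label{onwall}
Let $K\subset\W$ be a continuum with $\alpha(K)\cap\Theta=\emptyset$, and let $n\geq0$. Assume that $f^{n+1}K$ meets $\W$, and that $f^jK\cap Y=\emptyset$ for $0\leq j\leq n+2$. Then $\pi^{-1}K\subset B\cup\iota B$ for a set $B\subset\partial H$ whose heights lie in an arc of length $d^{-n}$. If $K$ is a point, then $B$ can be taken in a single circle $V_a$.
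\end{lemma}

\begin{proof}
We first show by induction that
\begin{equation}\label{stay}
\pi^{-1}(f^jK)\subset\partial H\setminus\Gamma\qquad\text{for }1\leq j\leq n+1.
\end{equation}
Let $0\leq j\leq n$, and suppose that $Z=\pi^{-1}(f^jK)$ lies in $\partial H$. By \eqref{triple}, no point of $Z$ has its angle in $\Theta$. So $P(Z)$ misses $\Gamma\setminus\Gamma_0$, by \eqref{vertical} and (P2). It also misses $\Gamma_0$, since $f^{j+2}K$ misses $Y$. Therefore
$$Z\cap\Omega=Z\cap g(\partial H\setminus\Gamma),$$
and this set is both closed and open in $Z$. It is the full preimage under $\pi$ of $f^jK\cap f^{-1}\W$, which is non-empty by hypothesis and \eqref{triple}. As $f^jK$ is connected, we get $Z\subset\Omega$. Hence $\pi^{-1}(f^{j+1}K)=P(Z)\subset\partial H\setminus\Gamma$.

Now consider the interval $J=\alpha(f^{n+1}K)$ and, for $0\leq j\leq n$, the set
$$B_j=\{(3A(t),y);\ A(t)\in3^{n-j}J,\ \|y-t\|\leq\tfrac1{2d}\}.$$
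It is connected because $A$ is monotone, and it lies in $\Omega$ by (P3). Its angles belong to $\pm\alpha(f^jK)$, which misses $\Theta$. So $B_j\cap\Gamma=\emptyset$, by (P5) and \eqref{vertical}. The formula for $g$ gives $g(B_{j+1})\subset B_j$ for $j<n$. Thus $B=g^n(B_n)$ is well defined and connected. The set $d^ny(B)=y(B_n)$ lies within $1/d$ of $[0,\frac12]$, so it is not all of $\T$. Hence the connected set $y(B)$ has length at most $d^{-n}$. If $K$ is a point, then so is $J$, and the angle is constant on $B$.

Let $h\in\pi^{-1}K$. Replacing $h$ by $\iota h$ if necessary, we have $a(P^{n+1}h)\in J$. By \eqref{stay}, $P^nh=g(P^{n+1}h)\in B_n$ and $h=g^n(P^nh)\in B$.
\end{proof}

The second situation is that of orbits that stay near the angle $0$.

\begin{lemma}\label{nearzero}
There is an open neighborhood $O$ of $\pi(V_0)$ such that $\|y(h)\|\leq d^{-n}$ whenever $f^j\pi h\in O$ for $0\leq j\leq n$.
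\end{lemma}

\begin{proof}
If $h$ and $Ph$ belong to $V_0$, then $0\in I(y(h))$ by (P4), that is, $\|y(h)\|\leq\frac1{2d}$. Since $\pi^{-1}\pi(V_0)=V_0$, compactness gives a neighborhood $O$ such that $\pi h,f\pi h\in O$ implies $\|y(h)\|<\frac3{5d}$. Under the hypothesis of the lemma we get $\|d^jy(h)\|<\frac3{5d}$ for $0\leq j<n$. A real number of modulus less than $\frac35$ is not within $\frac3{5d}$ of a non-zero integer. By induction, $\|y(h)\|<\frac35d^{-j}$ for $0\leq j\leq n$.
\end{proof}

These two lemmas show that passing to the inverse limit created no unexpected identifications.

\begin{proposition}\label{fibers}
If $\pi h=\pi h'$, then $P^kh'\in\{P^kh,\iota P^kh\}$ for some $k\geq0$. In particular, $y(h')\in\pm y(h)+\Z[1/d]$.
\end{proposition}

\begin{proof}
Let $x=\pi h$. If $f^kx\notin\W$ for some $k$, the fiber of $f^kx$ is an orbit of $\iota$ and we are done. So assume that $f^kx\in\W$ for every $k\geq0$.

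If $\alpha(f^kx)\notin\Theta$ for some $k$, then Lemma \ref{onwall} applies to $\{f^kx\}$ for every $n$. It shows that $P^kh'$ is arbitrarily close to $\{P^kh,\iota P^kh\}$, so it belongs to this set. In the remaining case, $\alpha(f^kx)=\|3^L\alpha(f^{k+L}x)\|=0$ for every $k$, and Lemma \ref{nearzero} gives $h=h'=(0,0)\in\partial H$.
\end{proof}

The third situation is that of continua disjoint from $\W$.

\begin{lemma}\label{offwall}
There is $c_0>0$ such that $\nu(K,n)\leq2$ for every $n\geq 0$ and every continuum $K\subset M\setminus\W$ with $\diam f^nK\leq c_0$.
\end{lemma}

\begin{proof}
There is $c_0>0$ such that $\diam\pi(Q)>c_0$ for every compact set $Q\subset H$ with $y(Q)=\T$. Otherwise a Hausdorff limit of such sets would lie in one fiber of $\pi$, whereas fibers have countably many heights by Proposition \ref{fibers}.

The continuum $K$ is the quotient of $\pi^{-1}K$ by $\iota$, so $\pi^{-1}K$ has at most two components. Each component $Q$ satisfies $d^ny(Q)=y(P^nQ)\neq\T$. Hence $y(Q)$ has length at most $d^{-n}$.
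\end{proof}

A continuum that remains small goes through each of the three situations at most once, with transitions of bounded length. This gives the main estimate.

\begin{proposition}\label{key}
Let $N_0=648\,d^{L+4}$. There is $c>0$ such that $\nu(K,k)\leq N_0$ for every $k\geq0$ and every continuum $K\subset M$ with $\diam f^jK\leq c$ for $0\leq j\leq k$.
\end{proposition}

\begin{proof}
Choose $\rho>0$ such that $4\rho<3^{-L}$ and $\{x\in\W;\ \alpha(x)\leq\rho\}\subset O$. The radial projection $(z,y)\mapsto(z/|z|,y)$ commutes with $\iota$ and fixes $\partial H$. So it induces a continuous retraction $R$ of a compact neighborhood of $\W$ onto $\W$. Using \eqref{equi}, choose $c\in(0,c_0]$ so that, whenever $x\in\W$ and $\dist(x,x')\leq c$, the point $Rx'$ is defined and:
\begin{enumerate}
\item[(a)] $x'\in O$ if $\alpha(x)\leq\rho$;
\item[(b)] $|\alpha(Rx')-\alpha(x)|<\rho$;
\item[(c)] $c+\dist(f^jRx',f^jx')<\dist(\W,Y)$ for every $j\geq0$.
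\end{enumerate}

If $K$ misses $\W$, apply Lemma \ref{offwall}. Otherwise let $m\leq k$ be the last time at which $f^mK$ meets $\W$, and choose $x\in K$ with $f^mx\in\W$. By \eqref{triple}, the numbers $\alpha_j=\alpha(f^jx)$ are defined for $0\leq j\leq m$, and $\alpha_j=\|3\alpha_{j+1}\|$ for $j<m$. Let $l$ be the first $j\leq m$ with $\dist(\alpha_j,\Theta)>\rho$, and put $l=m$ if there is none.

\emph{Before time $l$.} For $j<l$, let $\theta_j\in\Theta\cap[0,\frac12]$ be within $\rho$ of $\alpha_j$. If $j+1<l$, then $\theta_j$ and $\|3\theta_{j+1}\|$ are points of $\Theta$ at distance at most $4\rho$, so they are equal. Hence $\theta_j=0$ for $0\leq j\leq l-L-1$, and $f^jK\subset O$ at these times by (a). With $n_1=\max\{l-L-1,0\}$, Lemma \ref{nearzero} gives
$$\nu(K,n_1)\leq2.$$

\emph{Between times $l$ and $m$.} Put $n_2=\max\{m-l-2,0\}$. If $n_2>0$, consider the continuum $K'=R(f^lK)\subset\W$. By (b), $\alpha(K')$ misses $\Theta$. The set $f^{n_2+1}K'$ contains the point $f^{m-1}x\in\W$. By (c), $f^jK'$ misses $Y$ for $0\leq j\leq m-l$, since $f^{l+j}K$ is within $c$ of $\W$. So Lemma \ref{onwall} applies to $K'$. The radial projection preserves heights, and therefore
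$$\nu(f^lK,n_2)\leq2.$$
This inequality is trivial if $n_2=0$.

\emph{After time $m$.} If $m<k$, Lemma \ref{offwall} gives $\nu(f^{m+1}K,k-m-1)\leq2$.

The two remaining time intervals, from $n_1$ to $l$ and from $l+n_2$ to $\min\{m+1,k\}$, have lengths at most $L+1$ and $3$. Applying \eqref{submult} to these five intervals, we obtain $\nu(K,k)\leq3^4\cdot2^3\cdot d^{L+4}=N_0$.
\end{proof}

\section{Cw$_N$-hyperbolicity and conjugacy classes}

We can now prove the results stated in the introduction. For $p=(y_j)\in\Sol$ and $t\in\R$, write $p+t=(y_j+t/d^j)_{j\geq0}$. Then $\sigma(p+t)=\sigma p+dt$, and each line $p+\R$ is dense in $\Sol$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sphere}, $f$ is a homeomorphism of a three-sphere. Let $c$ and $N_0$ be given by Proposition \ref{key}, and put $N=2N_0^2$.

\emph{Bounded intersections.} Let $K^s,K^u\subset M$ be continua with $\diam f^jK^s\leq c$ and $\diam f^{-j}K^u\leq c$ for every $j\geq0$. We claim that
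\begin{equation}\label{count}
\#\,\psi^{-1}(K^s\cap K^u)\leq N.
\end{equation}
Let $p=(y_j)$ belong to this set. Then $y_0\in y(\pi^{-1}K^s)$. This set of heights has at most $N_0$ points, because $\nu(K^s,k)\leq N_0$ for every $k$. Also,
$$y_k=y(\varphi(\sigma^{-k}p))\in y(\pi^{-1}f^{-k}K^u),$$
and the last set is covered by $N_0$ arcs of length $d^{-k}$, by Proposition \ref{key} applied to $f^{-k}K^u$. Each of these arcs contains at most two solutions of $d^ky_k=y_0$. So there are at most $N$ possible values of $y_k$. Finitely many distinct points of $\Sol$ have distinct $k$-th coordinates for large $k$, and \eqref{count} follows.

Taking $K^s=K^u=\{x\}$ proves (2). Taking $K^s=K^u$ to be a component of $W^s_{c/2}(x)\cap W^u_{c/2}(x)$ shows that this component is a point, so $f$ is cw-expansive. Taking $K^s=C^s_{c/2}(x)$ and $K^u=C^u_{c/2}(x)$ shows that these continua meet in at most $N$ points.

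\emph{Local product structure.} If it fails, there are $\eps>0$ and points $x_n,x'_n$ with $\dist(x_n,x'_n)\to0$ and $C^s_\eps(x_n)\cap C^u_\eps(x'_n)=\emptyset$. Write $x_n=\pi h_n$ and $x'_n=\psi p_n$, and assume that $h_n\to h$ and $p_n\to p$. Then $\pi h=\pi\varphi(p)$. By Proposition \ref{fibers}, after replacing every $h_n$ by $\iota h_n$ if necessary, there is $k$ with $P^kh=\varphi(\sigma^kp)$. So there are real numbers $t_n\to0$ such that
$$u_n=P^kh_n\qquad\text{and}\qquad v_n=\varphi(\sigma^kp_n+t_n)$$
have the same height, and $\dist(u_n,v_n)\to0$.

Let $S_n$ be the image under $\pi$ of the straight segment from $u_n$ to $v_n$ in their common disc, and let $U_n=\{\psi(\sigma^kp_n+t);\ |t|\leq|t_n|\}$. These continua contain $f^kx_n$ and $f^kx'_n$, respectively, and they meet at $\pi v_n$. By \eqref{equi} and the uniform continuity of $\psi$,
$$\sup_{j\geq0}\diam f^jS_n\to0\qquad\text{and}\qquad\sup_{j\geq0}\diam f^{-j}U_n\to0.$$
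Since $k$ is fixed, $f^{-k}S_n\subset C^s_\eps(x_n)$ and $f^{-k}U_n\subset C^u_\eps(x'_n)$ for large $n$. This contradiction proves (1).

\emph{Recurrence and entropy.} The automorphism $\sigma$ is mixing, has dense periodic points and entropy $\log d$, and the Haar measure is its unique measure of maximal entropy. The first two properties pass to factors. Every $f$-invariant probability lifts to a $\sigma$-invariant one. As $\psi$ has finite fibers, it preserves the entropy of every invariant probability \cite{LW}. So $f$ has entropy $\log d$, and the image $\mu$ of the Haar measure is its unique measure of maximal entropy. The measure $\mu$ has no atoms and is positive on open sets. By the Oxtoby--Ulam theorem \cite{OU}, some homeomorphism $M\to\Sph^3$ takes it to the normalized volume. Conjugating $f$ by this homeomorphism gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonalg}]
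The entropy of an affine Anosov map of a torus or infranilmanifold is $\log\beta$, where $\beta$ is the modulus of the product of the expanding eigenvalues of a matrix in some $GL(m,\Z)$. This product is real, so $\beta$ is an algebraic unit. For $n=3$ take $f$. For $n\geq5$ take the product of $f$ with an Anosov automorphism of $\T^{n-3}$. It is mixing, and it is cw$_N$-hyperbolic because, in the maximum metric, its local stable and unstable continua are products (see \cite{ACCV}). In both cases the $k$-th iterate has entropy $\log(d^k\beta')$, where $\beta'$ is a unit. The number $d^k\beta'$ is not a unit, and finite-to-one factor maps preserve entropy.
\end{proof}

It remains to vary the parameter $\lambda$ in the definition of $A$. We write $f_\lambda$ and $\psi_\lambda$ when this dependence matters. The constant $N$ does not depend on $\lambda$. The first step is to read the parameter from the factor map.

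\begin{lemma}\label{parameter}
A given partition of $\Sol$ is the partition into fibers of $\psi_\lambda$ for at most finitely many $\lambda$.
\end{lemma}

\begin{proof}
Let $o=(0,0,\dots)\in\Sol$. It suffices to show that the set of $t\in(0,\frac12-\frac1d)$ with $\psi(o+t)=\psi(o+t+\frac1d)$ is finite and contains $\lambda-\frac1{2d}$.

By (P3), $P$ maps $(0,y)\in V_0$ to $(0,dy)$ when $\|y\|\leq\frac1{2d}$. Hence $\varphi(o+t)=(0,t)\in V_0$ for $|t|\leq\frac12$. The condition on $t$ thus reads $\pi h=\pi h'$, where $h=(0,t)$ and $h'=(0,t+\frac1d)$. It holds for $t=\lambda-\frac1{2d}$, because then $\frac13\in I(t)\cap I(t+\frac1d)$, and (P3) gives $Ph=Ph'$.

Conversely, suppose that $\pi h=\pi h'$. Then either both of $h,h'$ lie in $\Omega$ or neither does. In the first case, (P2) and (P4) show that each of $t$ and $t+\frac1d$ is within $\frac1{2d}$ of $0$ or $\pm\lambda$. This forces $t=\lambda-\frac1{2d}$. In the second case, $Ph'\neq Ph$ by (P4). So $Ph'=\iota Ph$, and $2dt\in\Z$.
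\end{proof}

The second step is to find a fixed point with a simple unstable set. Put $y_*=2/(d-1)$ and $p_*=(y_*,y_*,\dots)$, so that $\sigma p_*=p_*$.

\begin{lemma}\label{line}
The map $t\mapsto\psi(p_*+t)$ is injective on $\R$. There are $\eps>0$ and an open neighborhood $U$ of $\psi(p_*)$ such that every point whose backward orbit stays in $U$ has the form $\psi(p_*+t)$ with $|t|\leq\eps$.
\end{lemma}

\begin{proof}
The point $\varphi(p_*)$ is fixed by $P$. If it were in $\partial H$, with angle $a$, then Lemma \ref{backward} would give $a=3a$ and $a\in I(y_*)$. This is impossible, since $y_*$ is farther than $1/d$ from $0$ and $\frac12$. So $\psi(p_*)\notin\W$.

Choose $\eps>0$ with $(d+1)\eps<y_*$ such that $\psi(p_*+t)\notin\W$ for $|t|\leq\eps$. No two of the heights $y_*+t$ are equal or opposite, so these points are distinct. Injectivity on $\R$ follows from $f\psi(p_*+t)=\psi(p_*+dt)$.

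Choose $U$ so that the heights of $\pi^{-1}U$ are within $\eps$ of $\pm y_*$. If the backward orbit of $\psi(p)$ stays in $U$, then every coordinate $y_j$ of $p$ is within $\eps$ of $\pm y_*$. The relations $dy_{j+1}=y_j$ force the sign to be constant, and then $p=\pm(p_*+t)$ with $|t|\leq\eps$. We conclude since $\psi(-p)=\psi(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
We show that each conjugacy class contains $f_\lambda$ for only countably many $\lambda$. Suppose otherwise. Composing the maps $\psi_\lambda$ with conjugacies, we obtain an uncountable family of factor maps $\chi_\lambda$ from $\Sol$ onto a single system. The space of continuous maps from $\Sol$ to a compact metric space is separable. So there is $\lambda_0$ such that every uniform neighborhood of $\chi_{\lambda_0}$ contains $\chi_\lambda$ for uncountably many $\lambda$. We may assume that the common system is $f=f_{\lambda_0}$ and that $\chi_{\lambda_0}$ is its factor map $\psi$. By Lemma \ref{parameter}, the family contains a sequence $\chi_n\to\psi$ with $\chi_n\neq\psi$.

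Let $U$ be given by Lemma \ref{line} for $f$, and choose $\eps'\in(0,\eps)$ with $\psi(p_*+t)\in U$ for $|t|\leq\eps'$. For large $n$ and $|t|\leq\eps'$, the backward orbit of $\chi_n(p_*+t)$ stays in $U$. Hence
\begin{equation}\label{reparam}
\chi_n(p_*+t)=\psi(p_*+\zeta_n(t)),
\end{equation}
where $\zeta_n\colon[-\eps',\eps']\to[-\eps,\eps]$ is continuous and $\zeta_n(t/d)=\zeta_n(t)/d$. Each $\zeta_n$ is injective, because Lemma \ref{line} holds for every parameter. These functions converge to the identity, so they are increasing for large $n$. Extend them to $\R$ by $\zeta_n(dt)=d\zeta_n(t)$. Then \eqref{reparam} holds for all $t$. The line $p_*+\R$ is dense and $\chi_n\neq\psi$, so $\zeta_n$ is not the identity. By the scaling relation and continuity, there is $t_n$ with $|\zeta_n(t_n)-t_n|=\frac12$.

Parametrize the graph of $\zeta_n$ to the right of $t_n$ as $(t_n+u_n(s),\,t_n+v_n(s))$, $s\in[0,1]$, where
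$$u_n(0)=0,\qquad |v_n(0)|=\tfrac12,\qquad u_n(s)+v_n(s)=v_n(0)+s.$$
The functions $u_n$ and $v_n$ are increasing, and hence $1$-Lipschitz. Passing to a subsequence, we may assume that they converge uniformly to functions $u$ and $v$, and that $p_*+t_n\to p=(y_j)$. In the limit, \eqref{reparam} gives
$$\psi(p+u(s))=\psi(p+v(s))\qquad\text{for every }s\in[0,1].$$
By Proposition \ref{fibers}, for each $s$ either $v(s)-u(s)\in\Z[1/d]$ or $u(s)+v(s)+2y_0\in\Z[1/d]$. The second alternative holds for only countably many $s$, as $u+v$ is injective. So the continuous function $v-u$ takes countably many values. It is therefore constant, and its value lies in $\Z[1/d]$. But this value is $\pm\frac12$ and $d$ is odd, a contradiction.
\end{proof}

\end{document}
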